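\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\HH}{H}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
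\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RcHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}

\begin{document}

\title[Involutions via the symplectic form]{Anti-symplectic involutions on
moduli spaces of sheaves on K3 surfaces: a short proof via the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faenzi, Menet and Prieto--Monta\~nez proved that the twist along a
spherical bundle of rank two, followed by duality, induces anti-symplectic
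birational involutions on a series of moduli spaces of sheaves on K3
surfaces. We give a short proof of their theorem. Dualizing the evaluation
map always changes the sign of Mukai's symplectic form, so it cannot lower
the dimension of the moduli space. This forces the Brill--Noether vanishing
on which the existence of the involution depends.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of stable sheaves on a complex K3 surface $X$ are the basic
examples of irreducible holomorphic symplectic manifolds, and some of their
birational involutions can be written down explicitly. The first instance is
Beauville's residuation on Hilbert schemes of points \cite{Bea}. It was
extended to higher rank by Markman \cite{Mar}, whose involutions O'Grady
showed to be anti-symplectic \cite{OG}. Beri and Manivel \cite{BeM1,BeM2}
studied residuation in the zero loci of sections of a bundle of rank two.

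Faenzi, Menet and Prieto--Monta\~nez \cite{FMP} describe all these maps by
means of the derived category $\Db(X)$. For a spherical bundle $\cS$, let
$\bT_\cS(\cE)$ be the cone of the evaluation
$\RHom(\cS,\cE)\otimes\cS\to\cE$. Given a polarization $H$, consider the
contravariant functor
\[
  \Phi(\cE)=\Phi_{\cS,1}(\cE)=\RcHom(\bT_\cS(\cE),\cO_X(H)[1]).
\]
The purpose of this note is to give a simpler proof of their main result,
\cite[Theorem 1]{FMP}.

\begin{mainthm}\label{main}
Let $k\ge 0$ and $g_0\ge k(k+1)$ be integers, and let $(X,H)$ be a polarized
K3 surface of genus $4g_0+2$ with $\Pic(X)=\ZZ\cdot H\oplus^\perp N$.
Consider the Mukai vectors
\[
  \s=(2,H,2g_0+1),\qquad
  \vv=\bigl(2k+1,\ (k+1)H,\ g_0(2k+3)+k+1\bigr),
\]
and let $\cS$ be the stable spherical bundle with Mukai vector $\s$. Then
$\Phi$ induces an anti-symplectic birational involution of $\M(\vv)$. More
precisely, the open set
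\[
  U=\{\cE\in\M(\vv)\mid \Ext^1(\cS,\cE)=0\}
\]
is dense, and $\Phi$ is a regular involution of $U$ which changes the sign
of the symplectic form.
\end{mainthm}

The requirement in \cite{FMP} that $N$ contain no effective divisor holds
automatically, since $H$ is ample. Stability of $\cS$ is part of the setting
of \cite{FMP}: it is specified in the introduction and used in the proofs
there. It cannot be omitted, see Example \ref{unstable}.

The proof in \cite{FMP} has three parts.
\begin{itemize}
\item The set $U$ is dense. One proves that extensions of $\cE$ by $\cS$ are
  stable and counts their parameters \cite[Lemmas 4.5 and 4.6]{FMP}. This
  goes back to Yoshioka, who uses universal extensions and Grassmann
  bundles, see \cite{Y97} and \cite[Lemma 2.6]{Y99}.
\item For $\cE\in U$, the object $\Phi(\cE)$ is a stable sheaf
  \cite[Propositions 3.9 and 3.11]{FMP}.
\item The involution is anti-symplectic. This rests on a
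  Grothendieck--Riemann--Roch computation and on the description of the
  Hodge structure $\HH^2(\M(\vv),\ZZ)$
  \cite[Lemma 5.8 and Proposition 5.11]{FMP}.
\end{itemize}
Birational maps of moduli spaces can also be studied by wall-crossing
\cite{BaM}. In this way Yoshioka \cite{Y26} recently showed that, in Picard
rank one, all of them are induced by Fourier--Mukai functors, possibly
contravariant, although the functor is not specified in general.

Our observation is that the first part becomes unnecessary if the other two
are carried out without assuming any vanishing. For \emph{every}
$\cE\in\M(\vv)$, the twisted dual $\cE'$ of the complex
$\Hom(\cS,\cE)\otimes\cS\to\cE$ is a stable sheaf. Its Mukai vector is
$\vv+a\s$, where $a=\dim\Ext^1(\cS,\cE)$. By additivity of the Chern
character, the map $\cE\mapsto\cE'$ changes the sign of the symplectic form.
For the generic value of $a$ it is therefore an immersion, so that
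\[
  \dim\M(\vv)\le\dim\M(\vv+a\s)=\dim\M(\vv)-2a(a+2k+1),
\]
and $a=0$. Thus one slope argument and one additivity computation prove the
whole theorem. No extension of $\cE$ is constructed, the cohomology of
$\M(\vv)$ plays no role, and the cases $k=0$ and $\dim\M(\vv)=2$ need no
separate treatment. Nor do we use that $\bT_\cS$ is an equivalence.

The ingredients are not new. The passage from $\cE$ to $\cE'$ is a variant
of the Lazarsfeld--Mukai construction \cite{Laz}. The slope argument is a
condensed form of those in \cite{Y97,Y99,Mar,FMP}. The additivity
computation is a local version, for two-forms only, of
\cite[Proposition 4.14]{OG} and \cite[Lemma 5.8]{FMP}. The idea of bounding
dimensions by means of such two-forms is Mumford's \cite{Mum}; Kemeny
\cite[Section 5.2]{Kem} applies it to the Brill--Noether theory of rational
curves on K3 surfaces. What we have not found in the literature is the
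deduction of the generic vanishing from the change of sign.

Section \ref{prelim} recalls the standard facts that we use. We construct
$\cE'$ in Section \ref{construction} and prove Theorem \ref{main} in Section
\ref{existence}. Section \ref{properties} contains two complements, which
are not needed for the proof.

\section{Preliminaries}\label{prelim}

We keep the notation of Theorem \ref{main} and put $r=2k+1$. Note that
$H^2=8g_0+2$.

\subsection{Moduli spaces of sheaves}

The Mukai pairing is
$(w_0,c,w_2)\cdot(w_0',c',w_2')=c\cdot c'-w_0w_2'-w_2w_0'$, so that
$\chi(\cE,\cF)=-\vv(\cE)\cdot\vv(\cF)$. We write $\M(\ww)$ for the moduli
space of $H$-semistable sheaves with Mukai vector $\ww$. For a coherent
sheaf $\cF$ on $X$, set
\[
  \delta(\cF)=2\,\frac{c_1(\cF)\cdot H}{H^2}-\rk(\cF).
\]
This is an integer, which is our only use of the hypothesis on $\Pic(X)$.
The function $\delta$ is additive, and slope-stability can be tested with
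the slope $\delta/\rk$. A torsion sheaf has $\delta\ge0$, with equality
exactly when its support is finite.

We have $\delta(\cS)=0$. A subsheaf of rank one has odd $\delta$, so $\cS$
is slope-stable. For $a\ge0$, every $\cE\in\M(\vv+a\s)$ has $\delta(\cE)=1$,
so semistability gives
\begin{equation}\label{stab}
  \delta(\cA)\le0\qquad\text{for all }\cA\subset\cE\text{ with }
  \rk(\cA)<\rk(\cE).
\end{equation}
In particular $\cE$ is slope-stable.

Fix an isomorphism $\HH^2(X,\cO_X)\simeq\CC$ and let $\ww=\vv+a\s$ with
$a\ge0$. By Mukai's theorem \cite{Muk}, $\M(\ww)$ is empty or smooth of pure
dimension $\ww^2+2$, and the pairing $(\xi,\eta)\mapsto\tr(\xi\circ\eta)$ on
the tangent spaces $\Ext^1(\cE,\cE)$ defines a non-degenerate two-form
$\omega_\ww$. A universal family exists \'etale locally on $\M(\ww)$, see
\cite[Chapter 4]{HL}. The space $\M(\vv)$ is known to be non-empty and
irreducible \cite[Theorem 8.1]{Y01}, but the argument does not rely on this.

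\subsection{Duality and its action on Mukai vectors}

Put $\DD=\RcHom(-,\cO_X(H))$. Then $\DD\circ\DD$ is isomorphic to the
identity, and $\DD(\cS)\simeq\cS$ because $\cS$ has rank two and determinant
$\cO_X(H)$. On Mukai vectors,
\[
  \DD(w_0,c,w_2)=\bigl(w_0,\ w_0H-c,\ w_2-c\cdot H+\tfrac12w_0H^2\bigr).
\]
Direct substitution gives
\begin{equation}\label{num}
  \s^2=-2,\qquad \s\cdot\vv=-r,\qquad \vv+\DD(\vv)=r\s,\qquad
  \vv^2=2\bigl(g_0-k(k+1)\bigr).
\end{equation}
For $\cE\in\M(\vv)$, write $a(\cE)=\dim\Ext^1(\cS,\cE)$. By stability,
$\Ext^2(\cS,\cE)\simeq\Hom(\cE,\cS)^\vee=0$. Hence
\begin{equation}\label{hom}
  \dim\Hom(\cS,\cE)=r+a(\cE).
\end{equation}

\subsection{The symplectic form as a Chern character}\label{form}

Let $B$ be a smooth affine variety, and let $p$ and $q$ be the projections
of $B\times X$ to $B$ and $X$. A coherent sheaf $\cF$ on $B\times X$ has a
Chern character in Hodge cohomology. Let $\tau(\cF)$ be the image of
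$\ch_2(\cF)$ under the projection
\[
  \HH^2(B\times X,\Omega^2_{B\times X})\longrightarrow
  \HH^2(B\times X,p^*\Omega^2_B)
  =\HH^0(B,\Omega_B^2)\otimes\HH^2(X,\cO_X)=\HH^0(B,\Omega^2_B).
\]
We use the following standard description of Mukai's form
\cite[Sections 10.1 and 10.3]{HL}. If $\cF$ is a flat family of sheaves in
$\M(\ww)$, with classifying morphism $f\colon B\to\M(\ww)$, then
\begin{equation}\label{tau}
  f^*\omega_\ww=\tau(\cF),
\end{equation}
up to a universal non-zero constant which we absorb into $\omega_\ww$. The
reason is that $\ch_2$ is half the trace of the square of the Atiyah class,
and the component of the Atiyah class along $B$ is the Kodaira--Spencer map.

Like $\ch_2$, the form $\tau$ is additive on exact sequences. Moreover, for
any vector bundle $\cP$ on $B\times X$,
\begin{equation}\label{rules}
  \tau(q^*\cS)=0,\qquad \tau(\cP^\vee(H))=\tau(\cP).
\end{equation}
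Indeed, the projection $\Omega^\bullet_{B\times X}\to p^*\Omega_B^\bullet$
is multiplicative and kills $q^*\Omega^1_X$. So it kills $q^*\ch_2(\cS)$, as
well as $\ch_2(\cP^\vee(H))-\ch_2(\cP)$, which is a multiple of $q^*H$.

\section{Construction of the involution}\label{construction}

\subsection{The dual of the evaluation map}

\begin{defi}
Let $\cE\in\M(\vv)$ and $V=\Hom(\cS,\cE)$. Regard the evaluation map as a
complex
\[
  \cC_\cE=[\,V\otimes\cS\xrightarrow{\ \be\ }\cE\,]
\]
in degrees $0$ and $1$, and set $\cE'=\DD(\cC_\cE)$.
\end{defi}

If $\cE\in U$, then $\RHom(\cS,\cE)=V$, so $\bT_\cS(\cE)\simeq\cC_\cE[1]$
and $\Phi(\cE)\simeq\cE'$.

To compute $\cE'$ for any $\cE$, choose a surjection $\cQ\to\cE$ from a
vector bundle. Let $\cP$ be the fibre product of $V\otimes\cS$ and $\cQ$
over $\cE$, so that we have an exact sequence
\begin{equation}\label{res}
  0\to\cP\to(V\otimes\cS)\oplus\cQ\to\cE\to0.
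\end{equation}
On a smooth surface, the kernel of a map from a vector bundle to a
torsion-free sheaf is reflexive, hence locally free. So $\cP$ is a vector
bundle. By \eqref{res}, the projection $\alpha\colon\cP\to\cQ$, seen as a
complex, is quasi-isomorphic to $\cC_\cE$. Thus $\cE'$ is the complex
$\alpha^\vee\colon\cQ^\vee(H)\to\cP^\vee(H)$, in degrees $-1$ and $0$.

\subsection{Stability and involutivity}

\begin{prop}\label{stable}
For every $\cE\in\M(\vv)$, the map $\alpha^\vee$ is injective, and
$\cE'=\coker(\alpha^\vee)$ is a slope-stable torsion-free sheaf with Mukai
vector $\vv+a(\cE)\s$.
\end{prop}

\begin{proof}
The sheaf $\cK=\ker(\be)$ is locally free. It is non-zero, since
$V\otimes\cS$ has rank at least $2r$ by \eqref{hom}. As $\cS$ is simple,
$\Hom(\cS,-)$ turns $\be$ into an isomorphism, so $\Hom(\cS,\cK)=0$. We
claim that
\begin{equation}\label{claim}
  \delta(\cA)\le-1\qquad\text{for every non-zero subsheaf }\cA\subset\cK.
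\end{equation}
Otherwise, choose a non-zero $\cA\subset\cK$ of minimal rank with
$\delta(\cA)\ge0$. Replacing it by $\cA^{\vee\vee}\subset\cK$, we may assume
that it is locally free. It is slope-stable by minimality, and it has a
non-zero map to $\cS$ because it lies in $V\otimes\cS$. A non-zero map
between slope-stable bundles is an isomorphism when the slope of the source
is at least that of the target. So $\cA\simeq\cS$, contradicting
$\Hom(\cS,\cK)=0$.

By \eqref{claim}, we have $\delta(\im(\be))=-\delta(\cK)\ge1$. Then
\eqref{stab} shows that $\coker(\be)$ is a torsion sheaf, whence
\[
  0\le\delta(\coker(\be))=1+\delta(\cK)\le0.
\]
So $\coker(\be)$ is supported on a finite set $Z$, and $\delta(\cK)=-1$. In
view of \eqref{claim}, the last equality implies that $\cK$ is slope-stable.

Away from $Z$, the map $\alpha$ is a surjection of vector bundles with
kernel $\cK$. Hence $\alpha^\vee$ is injective, and its cokernel $\cE'$
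agrees with $\cK^\vee(H)$ away from $Z$. Having a locally free resolution of
length one, $\cE'$ has positive depth at every closed point, so it has no
non-zero subsheaf supported on $Z$. Thus $\cE'$ is torsion-free with double
dual $\cK^\vee(H)$, and is therefore slope-stable. By \eqref{hom} and
\eqref{num}, its Mukai vector is $(r+a(\cE))\s-\DD(\vv)=\vv+a(\cE)\s$.
\end{proof}

\begin{lemma}\label{involutive}
If $\cE\in U$, then $\cE'\in U$ and $(\cE')'\simeq\cE$.
\end{lemma}

\begin{proof}
We have $\cE'\in\M(\vv)$ by Proposition \ref{stable}. Applying $\DD$ to the
distinguished triangle $\cC_\cE\to V\otimes\cS\to\cE$ gives a distinguished
triangle
\[
  \DD(\cE)\to V^\vee\otimes\cS\xrightarrow{\ u\ }\cE'.
\]
The groups
$\Ext^i(\cS,\DD(\cE))\simeq\Ext^i(\cE,\cS)\simeq\Ext^{2-i}(\cS,\cE)^\vee$
vanish for $i=0,1$. Hence $u$ induces an isomorphism
$V^\vee\simeq\Hom(\cS,\cE')$, which identifies $u$ with the evaluation map
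of $\cE'$. Since $\dim V=r$, we get $a(\cE')=0$ from \eqref{hom}. The
triangle now says that $\cC_{\cE'}\simeq\DD(\cE)$, so $(\cE')'\simeq\cE$.
\end{proof}

\section{Existence of the involution}\label{existence}

At this stage we do not know that $U$ is non-empty. The next statement
yields both its density and the anti-symplectic property.

\begin{prop}\label{sign}
Let $Y\subset\M(\vv)$ be a smooth locally closed subvariety on which
$a(\cE)$ has a constant value $a$. Then $\cE\mapsto\cE'$ defines a morphism
$\varphi\colon Y\to\M(\vv+a\s)$, and
\[
  \varphi^*\omega_{\vv+a\s}=-\omega_\vv|_Y.
\]
\end{prop}

\begin{proof}
The map $\varphi$ is already defined on closed points and $Y$ is reduced, so
both assertions are \'etale local on $Y$. We may thus replace $Y$ by a
smooth affine variety $B$ carrying a universal family $\cE_B$. By
\eqref{hom} and Grauert's theorem, $p_*\cHom(q^*\cS,\cE_B)$ is a vector
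bundle of rank $r+a$ whose fibre at $b$ is $\Hom(\cS,\cE_b)$. Shrinking $B$,
we may assume that it is trivial. This gives a map
$q^*\cS^{\oplus(r+a)}\to\cE_B$ which is the evaluation map on every fibre.

Choose a vector bundle $\cQ_B$ surjecting onto $\cE_B$ and form, as before,
the exact sequence
\[
  0\to\cP_B\to q^*\cS^{\oplus(r+a)}\oplus\cQ_B\to\cE_B\to0.
\]
Since $\cE_B$ is flat over $B$, so is $\cP_B$, and the sequence restricts to
\eqref{res} on every fibre. In particular $\cP_B$ is a vector bundle. The
transpose of $\cP_B\to\cQ_B$ is injective on every fibre, by Proposition
\ref{stable}. By the local criterion of flatness, we get an exact sequence
\[
  0\to\cQ_B^\vee(H)\to\cP_B^\vee(H)\to\cE'_B\to0
\]
in which $\cE_B'$ is flat over $B$, with fibres $(\cE_b)'$. So $\varphi$ is
a morphism. The two sequences and \eqref{rules} give
\[
  \tau(\cE_B')=\tau(\cP_B)-\tau(\cQ_B)=-\tau(\cE_B),
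\]
and we conclude by \eqref{tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In any component of $\M(\vv)$, let $Y$ be the dense open subset where the
upper semicontinuous function $a(\cE)$ takes its minimum $a$. By Proposition
\ref{sign}, a tangent vector killed by the differential of
$\varphi\colon Y\to\M(\vv+a\s)$ lies in the kernel of $\omega_\vv$, and so
is zero. Comparing the dimensions of the tangent spaces and using
\eqref{num}, we find
\[
  \vv^2+2\le(\vv+a\s)^2+2=\vv^2+2-2a(a+r).
\]
Hence $a=0$, and the open set $U$ is dense.

For $\cE\in U$ we have $\Phi(\cE)\simeq\cE'$. By Proposition \ref{sign},
$\Phi$ therefore defines a morphism $U\to\M(\vv)$ with
$\Phi^*\omega_\vv=-\omega_\vv$. By Lemma \ref{involutive}, this morphism
maps $U$ to itself and its square is the identity.
\end{proof}

\section{Properties of the involution}\label{properties}

\subsection{The complement of $U$}

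Applied to the other strata, Proposition \ref{sign} bounds their dimension.
In Picard rank one, their exact codimension was computed by Yoshioka
\cite{Y97}.

\begin{cor}
For $a\ge1$, the locus $\{\cE\in\M(\vv)\mid a(\cE)=a\}$ is empty or has
codimension at least $a(a+r)\ge 2k+2$. If $g_0\le k(k+3)$, then $U=\M(\vv)$
and the involution is biregular.
\end{cor}

\begin{proof}
Let $Y$ be the smooth part of an irreducible component of this locus, with
its reduced structure, and let $c$ be its codimension. The restriction of a
symplectic form to a subspace of codimension $c$ loses at most $2c$ in rank.
By Proposition \ref{sign},
\[
  \vv^2+2-2c\le\rk(\omega_\vv|_Y)\le\dim\M(\vv+a\s)=\vv^2+2-2a(a+r),
\]
so $c\ge a(a+r)$. If $g_0\le k(k+3)$, then $\vv^2\le4k$ by \eqref{num}. The
right-hand side is then negative, so the locus is empty.
\end{proof}

In particular, the possibility that $\M(\vv)\setminus U$ contains a divisor,
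raised in \cite[Remark 5.9]{FMP}, does not occur for the Mukai vectors of
Theorem \ref{main}.

\subsection{The role of the stability of $\cS$}

When $N\ne0$, there may be unstable spherical bundles with Mukai vector
$\s$, and the conclusion of the theorem can fail for them.

\begin{ex}\label{unstable}
Take $k=0$, $g_0=2$ and $\Pic(X)=\ZZ H\oplus^\perp\ZZ D$, with $H^2=18$ and
$D^2=-6$. This lattice does not represent $-2$, so we may take $H$ ample,
and no class of negative square is effective. As $(H+2D)^2=-6$, neither
$H+2D$ nor its opposite is effective, and $h^1(\cO_X(H+2D))=1$. The
non-split extension
\[
  0\to\cO_X(H+D)\to\cS_0\to\cO_X(-D)\to0
\]
is therefore simple. Its Mukai vector is $(2,H,5)=\s$, so it is spherical,
but it is unstable. Every $\cE\in\M(\vv)$ has the form $\cI_Z(H)$ with $Z$
of length $3$, and
\[
  \dim\Hom(\cS_0,\cE)\ge h^0(\cI_Z(H+D))\ge8-3>1=\chi(\cS_0,\cE).
\]
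Thus $\Ext^1(\cS_0,\cE)\neq0$. The triangle
$\DD(\cE)\to\RHom(\cS_0,\cE)^\vee\otimes\cS_0\to\Phi_{\cS_0,1}(\cE)$ then
shows that $\cH^{-1}(\Phi_{\cS_0,1}(\cE))\ne0$, so $\Phi_{\cS_0,1}(\cE)$ is
never a sheaf.
\end{ex}

\begin{thebibliography}{BeM25}

\bibitem[BaM14]{BaM}
A.~Bayer and E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via
wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math.
\textbf{198} (2014), 505--590.

\bibitem[Bea83]{Bea}
A.~Beauville, \emph{Some remarks on K\"ahler manifolds with $c_1=0$},
Classification of algebraic and analytic manifolds (Katata, 1982), Progr.
Math., vol.~39, Birkh\"auser, 1983, 1--26.

\bibitem[BeM22]{BeM1}
P.~Beri and L.~Manivel, \emph{A birational involution}, arXiv:2211.12866.

\bibitem[BeM25]{BeM2}
P.~Beri and L.~Manivel, \emph{More birational involutions},
arXiv:2509.10130.

\bibitem[FMP24]{FMP}
D.~Faenzi, G.~Menet and Y.~Prieto--Monta\~nez, \emph{Anti-symplectic
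involutions on moduli spaces of sheaves on K3 surfaces via
auto-equivalences}, arXiv:2409.12668.

\bibitem[HL10]{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves},
second ed., Cambridge University Press, 2010.

\bibitem[Kem14]{Kem}
M.~Kemeny, \emph{The moduli of singular curves on K3 surfaces},
arXiv:1401.1047.

\bibitem[Laz86]{Laz}
R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations},
J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Mar01]{Mar}
E.~Markman, \emph{Brill--Noether duality for moduli spaces of sheaves on K3
surfaces}, J. Algebraic Geom. \textbf{10} (2001), 623--694.

\bibitem[Muk84]{Muk}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an
abelian or K3 surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem[Mum69]{Mum}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math.
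Kyoto Univ. \textbf{9} (1969), 195--204.

\bibitem[O'G05]{OG}
K.~G. O'Grady, \emph{Involutions and linear systems on holomorphic
symplectic manifolds}, Geom. Funct. Anal. \textbf{15} (2005), 1223--1274.

\bibitem[Yos97]{Y97}
K.~Yoshioka, \emph{An application of exceptional bundles to the moduli of
stable sheaves on a K3 surface}, arXiv:alg-geom/9705027.

\bibitem[Yos99]{Y99}
K.~Yoshioka, \emph{Some examples of Mukai's reflections on K3 surfaces},
J. Reine Angew. Math. \textbf{515} (1999), 97--123.

\bibitem[Yos01]{Y01}
K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces},
Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Yos26]{Y26}
K.~Yoshioka, \emph{Birational maps of moduli spaces of stable sheaves on a
K3 surface induced by Fourier--Mukai transforms}, arXiv:2610.19437.

\end{thebibliography}

\end{document}
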